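# Closed channels in disordered waveguides: a sharp criterion for their irrelevance and the scattering statistics up to the cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical and perturbative studies of disordered waveguides indicate that closed channels shift the phase of the coherent field and leave the intensities unchanged. We determine exactly when this holds. For weak white-noise disorder of strength $\sigma$, we obtain the limiting law of the whole scattering matrix, with all closed channels included and uniformly up to the cutoff of the first one. If $\kappa$ is the decay rate of that channel, the closed channels act as pure phases if and only if $8\kappa^3/\sigma-\ln(1/\sigma)-2\ln\ln(1/\sigma)\to+\infty$. Otherwise the transfer matrix acquires Cauchy-type jumps, and no choice of mean free paths in the diffusion model reproduces the conductance statistics. The coherent field is given by Airy functions throughout.

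## 1. Introduction

Scaling theories of transport in disordered waveguides usually retain only the open channels [1,2]. Yépez [3] tested this approximation numerically for two open channels and up to three closed ones, halfway between two cutoffs. The closed channels changed mainly the phases of the coherent fields. The mean transmittances, reflectances and conductance were insensitive to them. Yépez and Sáenz [4] explained this by a Born series for short samples, and pointed out that their approximation fails near a cutoff.

Rigorous diffusion limits with evanescent modes are also known. Garnier [5] treated a single-mode guide. Sadel and Virág [6] obtained the limit of the reduced transfer matrix of a lattice strip, with finitely many closed channels and at a fixed energy away from the cutoffs. In the simulations of Ref. [7], closed channels only renormalize the transport mean free path.

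Near a cutoff, a single attractive impurity produces a transmission dip [8]. For many impurities, Ioselevich and Peshcherenko [9] studied the semiclassical resistivity by relating the scattering rate to the density of states of the new subband. They found a peak rate of order $\sigma^{2/3}$ and a steep decrease below the cutoff. The physical idea behind our mean free path formula is therefore theirs. To our knowledge, the law of the scattering matrix in this region has not been derived.

The present work proves one limit theorem that covers both situations. It establishes the phase-only behavior of Ref. [3] for entire distributions, for any number of open channels and infinitely many closed ones. It also locates the point where that behavior ends and gives the statistics beyond it. Sections 2 and 3 define the problem, Section 4 states the results, and Sections 5–7 prove them.

## 2. Scattering properties of the waveguide

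### 2.1 Scattering and transfer matrices

Consider $\nabla^2\Psi+k^2\Psi=U\Psi$ in a guide with impenetrable walls, with $U$ supported in $0\le x\le L$. Units are chosen so that the width is $\pi$. There are $N$ open channels, and $c=N+1$ labels the first closed one. We write

$$k^2=c^2-\kappa^2,\qquad E=-\kappa^2,\qquad 0<\kappa\le\kappa_0<\sqrt{2N+1}.$$

The open channels, denoted collectively by $P$, have wavenumbers $k_a=\sqrt{k^2-a^2}$. The *deep* closed channels $q>c$, denoted by $Q$, have decay rates $\kappa_q=\sqrt{q^2-k^2}$. We retain the first $N'$ closed channels, where $N'=\infty$ is allowed.

Amplitudes on both sides refer to the waves $e^{\pm ik_ax}/\sqrt{2k_a}$. We label them by $\alpha=(a,\pm)$ and put $k_\alpha=\pm k_a$. The reduced scattering matrix is

$$S=\begin{pmatrix}r&t'\\ t&r'\end{pmatrix}.$$

The transfer matrix $M$ maps the amplitudes on the left to those on the right. It satisfies $M^\dagger JM=J$, with $J=\mathrm{diag}(1_N,-1_N)$, and it determines $S$ continuously.

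### 2.2 Coherent and diffuse fields

Brackets $\langle\cdot\rangle$ denote disorder averages, and $(\cdot,\cdot)$ denotes the spatial pairing. The coherent fields are $\langle t_{ab}\rangle$ and $\langle r_{ab}\rangle$. The intensities are $T_{ab}=|t_{ab}|^2$ and $R_{ab}=|r_{ab}|^2$, and the conductance is $g=\sum T_{ab}$. The diffuse intensities are $\langle T_{ab}\rangle-|\langle t_{ab}\rangle|^2$ and $\langle R_{ab}\rangle-|\langle r_{ab}\rangle|^2$.

## 3. Potential model

As in Ref. [3], the width is divided into $m$ equal segments with independent potentials. We fix $m\ge2N+3$ and take the limit of dense, weak slices [2]. On each segment, $U$ is then a Gaussian white noise in $x$, with the same intensity for all segments. The wave equation is understood in its weak form.

Let $V_{ab}(x)$ be the matrix elements of $U$ between transverse modes, and define

$$\langle V_{ab}(x)V_{a'b'}(x')\rangle=C_{ab,a'b'}\,\delta(x-x'),\qquad \sigma_{ab}=C_{ab,ab},\qquad\sigma=\sigma_{cc}.$$

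All these constants are fixed multiples of $\sigma$. By completeness, $\sum_q\sigma_{aq}=O(\sigma)$.

We have $V_{ab}=\hat U_{|a-b|}-\hat U_{a+b}$, where $\hat U_p=\pi^{-1}\int_0^\pi U\cos py\,dy$. By discrete cosine orthogonality, $\hat U_0,\dots,\hat U_{m-1}$ are independent. This has two consequences.

**(A)** The noises $V_{1c},\dots,V_{Nc},V_{cc}$ are independent.

**(B)** For open channels, suppose that $C_{ab,a'b'}\ne0$ and $-k_\alpha+k_\beta-k_{\alpha'}+k_{\beta'}=0$. Then these four terms cancel in pairs.

To see (B), note that a nonzero covariance requires $a\pm b\pm a'\pm b'=0$. We thus have four plane vectors $(\pm k_a,\pm a)$ of common length $k$ and zero sum. Such vectors are opposite in pairs.

Taken alone, channel $c$ is governed by $H=-\partial_x^2+V_{cc}$. Its integrated density of states is known exactly [10,11,12]:

$$\frac1{\mathcal N(E)}=\sqrt{\frac{2\pi}{\sigma}}\int_0^\infty u^{-1/2}e^{-(u^3/6+2Eu)/\sigma}\,du.\tag{1}$$

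Put $\rho=\mathcal N'(E)$ and $\bar G=\mathrm{PV}\!\int\rho(E')\,dE'/(E'-E)$. If $\gamma$ is the Lyapunov exponent of $H$, the same references give

$$\gamma-i\pi\mathcal N=\Omega(E)=\Big(\frac\sigma2\Big)^{1/3}\frac{\mathrm{Ai}'-i\,\mathrm{Bi}'}{\mathrm{Ai}-i\,\mathrm{Bi}}\Big(-(2/\sigma)^{2/3}E\Big),\qquad \bar G+i\pi\rho=-\Omega'(E).\tag{2}$$

In particular, $\rho(0)$ is a positive multiple of $\sigma^{-1/3}$, and

$$\rho\sim\frac{4\kappa^2}{\pi\sigma}\,e^{-8\kappa^3/(3\sigma)}\qquad(\kappa^3/\sigma\to\infty).\tag{3}$$

## 4. Results

The limiting model is driven by a Hermitian $2N\times2N$ process $K=K^{\rm B}+K^{\rm R}$ with two independent parts.

The first part is a centered Brownian motion with

$$\langle K^{\rm B}_{\alpha\beta}(x)K^{\rm B}_{\alpha'\beta'}(x)\rangle=\frac{x\,C_{ab,a'b'}}{4\sqrt{k_ak_bk_{a'}k_{b'}}}$$

if $-k_\alpha,k_\beta,-k_{\alpha'},k_{\beta'}$ cancel in pairs, and with zero covariance otherwise.

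The second part describes resonances. Let $\eta=(\eta_+,\overline{\eta_+})$, where $\eta_+$ has independent circular Gaussian components of variance $\sigma_{ac}/(2k_a)$. Take Poisson points $(x_j,\xi_j)$ of intensity $\rho\,dx\,d\xi$ on $\mathbb R_+\times\mathbb R$, each with an independent copy $\eta_j$. Set

$$K^{\rm R}(x)=-\lim_{A\to\infty}\sum_{x_j\le x,\ |\xi_j|\le A}\frac{\eta_j\eta_j^\dagger}{\xi_j}.$$

This is a symmetric matrix Cauchy process. Let $S^*_L$ be the scattering matrix associated with the solution at $x=L$ of the Itô equation

$$dM=-iJ\,dK\,M(x-),\qquad M(0)=1.\tag{4}$$

For $\rho=0$, this is the usual diffusion limit of the model without closed channels.

Finally, define

$$\ell_*=\frac1{\sigma(1+\rho)},\qquad \Delta_a=\frac1{2k_a}\Big(\sigma_{ac}\bar G+\sum_{q>c}\frac{\sigma_{aq}}{2\kappa_q}\Big),\qquad\Phi=\mathrm{diag}(1_N,e^{i\Delta_1L},\dots,e^{i\Delta_NL}).$$

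**Theorem.** *Fix $N$, $m$, $\kappa_0$, $\tau_0>1$ and $1\le N'\le\infty$. For every continuous function $\mathcal F$ on the unitary group,*

$$\langle\mathcal F(\Phi^{-1}S\,\Phi^{-1})\rangle-\langle\mathcal F(S_L^*)\rangle\to0\qquad(\sigma\to0),$$

*uniformly for $0<\kappa\le\kappa_0$ and $\tau_0^{-1}\le L/\ell_*\le\tau_0$.*

**Corollary 1 (coherent fields).** *With the same uniformity, $\langle r\rangle\to0$ and*

$$\langle t_{ab}\rangle=\delta_{ab}\,e^{i\Delta_aL-L/\ell_a}+o(1),\qquad\frac1{\ell_a}=\sum_{b\le N}\frac{\sigma_{ab}}{4k_ak_b}+\frac{\pi\rho\,\sigma_{ac}}{2k_a}.\tag{5}$$

At fixed $\kappa$, this proves the exponential form suggested in Ref. [4]. At the cutoff, $\ell_a$ is of order $\sigma^{-2/3}$ instead of $\sigma^{-1}$.

**Corollary 2 (sharp criterion).** *Let $\sigma\to0$ with $L=\tau\ell_*$ and*

$$8\kappa^3/\sigma-\ln(1/\sigma)-2\ln\ln(1/\sigma)\to s\in[-\infty,+\infty].$$

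*Then $\rho\to e^{-s/3}/\pi$, and the following hold.*

1. *If $s=+\infty$, the joint law of all $T_{ab}$, all $R_{ab}$ and the transmission eigenvalues is asymptotically the same as for $N'=0$. So are the coherent and diffuse intensities.*

2. *If $s<+\infty$, the conductance statistics differ from those for $N'=0$. Taking $\sigma\to0$ and then $\tau\to0$,*

$$\langle g\rangle=N-L\sum_{a,b\le N}\frac{\sigma_{ab}}{4k_ak_b}-\frac L{\ell_{\rm R}}+o(\tau),\qquad\operatorname{var}g=\frac L{2\ell_{\rm R}}+o(\tau).\tag{6}$$

*Here $\ell_{\rm R}^{-1}=\pi\rho\sum_a\sigma_{ac}/(2k_a)$, so that $L/\ell_{\rm R}\asymp\tau$. Both terms in $\ell_{\rm R}$ are absent for $N'=0$.*

Any Brownian motion on the group of transfer matrices, started at the identity, has $\operatorname{var}g=o(\tau)$. The effect in Eq. (6) therefore cannot be absorbed into mean free paths.

*Proof of the corollaries.* The law of $K$ is invariant under conjugation by $e^{i\varphi J}$. This conjugation fixes $t$ and multiplies $r$ by $e^{-2i\varphi}$, so $\langle r\rangle=0$ in the limiting model.

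For two consecutive pieces, $t=t_2(1-r_1'r_2)^{-1}t_1$ with $\|r_1'\|<1$. Averaging over $\varphi$ in the second piece gives $\langle t\rangle=\langle t_2\rangle\langle t_1\rangle$. It therefore suffices to find the derivative at $L=0$.

The Brownian part contributes $-\langle K^{\rm B}_{++}(1)^2\rangle$, which gives the first term of $1/\ell_a$. Put $\Gamma=|\eta_+|^2$. A single jump has

$$t=1+\frac{i\eta_+\eta_+^\dagger}{\xi-i\Gamma},\qquad N-g=\frac{\Gamma^2}{\xi^2+\Gamma^2}.$$

The symmetric $\xi$-integrals of $t-1$, $N-g$ and $(N-g)^2$ are $-\pi\eta_+\eta_+^\dagger$, $\pi\Gamma$ and $\pi\Gamma/2$. The Brownian part contributes $\langle\mathrm{Tr}\,K^{\rm B}_{-+}(1)K^{\rm B}_{+-}(1)\rangle$ to the derivative of $\langle N-g\rangle$. It contributes nothing to that of $\langle(N-g)^2\rangle$, because $(N-g)^2$ vanishes to fourth order at $M=1$. This proves Eqs. (5) and (6).

The limit of $\rho$ follows from Eq. (3) and the positivity of $\rho$. If $\rho\to0$, the jumps disappear, and $\Phi$ does not affect intensities. ∎

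## 5. The first closed channel

### 5.1 Scales and elementary bounds

The proof cuts the sample into $n$ building blocks of length $B=L/n$. We use

$$h=\sigma^{1/3},\quad\Lambda=\ln\frac1\sigma,\quad n=\lfloor e^{\sqrt\Lambda}\rfloor,\quad n_0=e^{\Lambda^{1/4}},\quad w_0=\frac{h^2}\Lambda,\quad w=h^{9/4},\quad\mu=\max(\kappa,h\Lambda^{2/5}).$$

Thus $\sigma B(1+\rho)\asymp1/n$. We speak of *regime I* when $\kappa\le h\Lambda^{2/5}$ and of *regime II* otherwise.

The positive constants $C$ and $\epsilon$ may change from line to line. A quantity is *tiny* if it is $O(h^\epsilon)$. It remains tiny after multiplication by any power of $n$. An event is *overwhelming* if it fails with probability $O(\sigma^A)$ for every $A$.

Equations (1) and (2) give $\sup\rho\lesssim1/h$, $|\bar G|\lesssim1/h$, $\gamma\gtrsim h$, and

$$|\rho(E+\delta)-\rho|\lesssim(1+\rho)\,|\delta|/w_0\qquad(|\delta|\le w_0).\tag{7}$$

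For Eq. (7), Laplace's method gives $|\rho'/\rho|\lesssim\mu/\sigma$ in regime I, while $\rho'$ is smaller than every power of $\sigma$ in regime II.

Divide the blocks into cells $I$ of length between 1 and 2. Integration by parts gives

$$|(f,Vf_1)|\lesssim\sqrt\sigma\sum_I\omega_I\|f\|_{H^1(I)}\|f_1\|_{H^1(I)}.\tag{8}$$

Here the functions may have infinitely many channel components, and $\omega_I$ is the oscillation on $I$ of the $m$ normalized Brownian primitives of $U$. The $\omega_I$ have Gaussian tails, so $\max\omega_I\le\Lambda$ overwhelmingly.

The same argument on cells of length about $1/\mu$, with $\mu^3/\sigma\ge\Lambda^{6/5}$, shows that overwhelmingly

$$|(f,V_{cc}f)|\le\tfrac14\|f\|_\mu^2,\qquad\|f\|_\mu^2=\|f'\|^2+\mu^2\|f\|^2.\tag{9}$$

On the complementary event, Eq. (9) holds with a larger random $\mu$ that has bounded moments of all orders. The unbounded quantities averaged below consequently have moments bounded by powers of $1/\sigma$. We may therefore discard complements of overwhelming events in averages.

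Let $E_j,\phi_j$ be the Dirichlet eigenvalues and real normalized eigenfunctions of $H$ on a block. Put $\delta_j=E_j-E$ and $\lambda_j=E_j+\mu^2$. By Eq. (9),

$$\lambda_j\asymp\|\phi_j\|_\mu^2,\qquad\sum_j\frac{\phi_j(x)^2}{\lambda_j}\lesssim\frac1\mu.\tag{10}$$

A level is *near* if $|\delta_j|\le w_0$ and *remote* otherwise. Remote levels satisfy $\lambda_j\lesssim\Lambda^2|\delta_j|$. Near levels occur only in regime I and satisfy $\lambda_j\lesssim\mu^2\le h^2\Lambda$.

### 5.2 Level statistics and decoupling

Let $\nu(I)$ count the levels of a block in an energy interval $I$.

**Lemma 1.** *In regime I, if $I\subset[E-w_0,E+w_0]$ and $|I|\ge\sigma^2$, then*

$$\langle\nu(I)\rangle=B\int_I\rho+O(h^{-2.1}|I|)\lesssim\frac{|I|}{n\sigma},\qquad\langle\nu(I)(\nu(I)-1)\rangle\lesssim\Big(\frac{|I|}{n\sigma}\Big)^2.$$

These are estimates of Wegner and Minami type [13]. We use the Riccati and relative-phase methods familiar from Refs. [11,14], keeping track of uniformity in the tail of the spectrum.

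*Proof.* Measure lengths in units of $1/h$. At energy $E'$, the logarithmic derivative $z=\phi'/\phi$ of a solution obeys

$$dz=(\mathsf e-z^2)\,dx+dW,\qquad\mathsf e=-E'/h^2\in[-1,\Lambda^{4/5}+1].$$

It restarts at $+\infty$ on reaching $-\infty$. Put $\varkappa=\sqrt{\max(\mathsf e,0)}$.

*Mixing.* We claim that the law of $z(6)$, from any starting point, dominates $e^{-C(1+\varkappa^2)}dz$ on $[\varkappa-1,\varkappa+1]$. There are three steps.

- If $|z+\varkappa|<1$ initially, Girsanov's formula shows that $z$ reaches $-\varkappa-1$ within unit length with probability at least $e^{-C(1+\varkappa^2)}$.
- If $|z+\varkappa|\ge1$, impose $|W|\le1/2$ over a length 4 and put $y=z-W$. Then $y'\le-(|y|-\varkappa-\frac12)^2$ for $|y|\ge\varkappa+1$, and $y'\ge(\varkappa-|y|-\frac12)^2$ for $|y|\le\varkappa-1$. Hence $z$ comes within $3/2$ of $\varkappa$.
- On $[\varkappa-2,\varkappa+2]$, the drift and its derivative are $O(1+\varkappa)$. Girsanov's formula for the process killed outside this interval gives the claimed density over the remaining length, which lies between 1 and 6.

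By Doeblin's argument, the total variation distance to stationarity is at most $2\exp(-xe^{-C\Lambda^{4/5}})$. At $x_*=h^{-1/20}$, this is smaller than every power of $\sigma$.

*First moment.* Let $d(x,E')$ be the mean number of zeros in $(0,x]$ minus its stationary value. By interlacing, $|d|\le1$ for every initial condition. Mixing and the Markov property give $d(x,E')=d(x_*,E')+O(\sigma^A)$ for $x\ge x_*$.

For $x\le x_*$, the number of zeros has $L^2$ norm $O(x_*)$. A change of energy is a constant shift of the noise. The Cameron–Martin formula, together with $|d|\le1$, therefore gives

$$|d(x,E')-d(x,E'')|\lesssim x_*^{3/2}\,|E'-E''|/h^2.$$

Oscillation theory now yields the first assertion. Its upper bound holds for every initial condition and every length up to that of a block. Call this bound $\bar\nu$.

*Second moment.* Consider the Prüfer phases at the two ends of $I$. If $\nu>l$, their difference reaches $l\pi$ inside the block. Conversely, if it reaches $l\pi$, then $\nu\ge l$. At that point the phases agree modulo $\pi$, and $\nu-l$ is the count for the restarted process. The strong Markov property gives $\langle(\nu-l)_+\rangle\le\bar\nu\,\mathbb P(\nu\ge l)$. Summing over $l\ge1$ gives $\langle\nu(\nu-1)\rangle\le2\bar\nu^2$. ∎

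Let $G=(H-E)^{-1}$ on $[0,L]$, with the boundary conditions that match decaying waves outside. Let $G^{\rm cut}$ be the direct sum of the Dirichlet Green operators of the blocks.

**Lemma 2.** *With probability tending to one, both operators exist, and $G-G^{\rm cut}$ has rank at most $n+1$ and norm at most $h^{-5/2}$ from $(H^1)^*$ to $H^1$.*

*Proof.* In regime II, the two operators invert the same coercive form on $H^1$ and on a subspace of codimension $n+1$. By Eq. (9), their norms are $O(\kappa^{-2})$.

In regime I, use the rescaled units of Lemma 1. Let $\zeta_i$ solve $(H-E)\zeta_i=0$ inside each block, with value 1 at the $i$th block endpoint and 0 at the others. Then

$$G-G^{\rm cut}=\sum_{i,j}\zeta_i(\mathsf D^{-1})_{ij}\zeta_j^\dagger,$$

where $\mathsf D$ is the tridiagonal matrix of the form $H-E$ on these functions. Each diagonal entry is a sum of two independent Riccati variables, or of one such variable and $\kappa/h$.

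The stationary Riccati density is

$$p(z)=\frac{2\mathcal N}h\int_0^\infty e^{-2u(z^2-zu+u^2/3-\mathsf e)}\,du\lesssim\frac{\Lambda^C}{1+z^2}.\tag{11}$$

For $|z|\ge4(1+\varkappa)$, the bound follows from $z^2-zu+u^2/3\ge z^2/4$. Elsewhere it follows from $p'\ge-2(1+z^2)p$ and $\int p=1$. Thus, except with tiny probability, all endpoint variables satisfy $|z|\le x_*$, and all $|\mathsf D_{ii}|\ge1/x_*$.

Let $\mathsf r^2=\phi^2+\phi'^2$ for the solution vanishing at the left end of a block, and let $\hat B=hB$. The drift of $\ln\mathsf r$ is a function of $z$ bounded by $C\Lambda$, with stationary mean $\gamma/h\gtrsim1$. Its noise coefficient is bounded. By mixing, the Poisson equation for the centered drift has a solution bounded by $e^{C\Lambda^{4/5}}$. The exponential martingale inequality then gives, overwhelmingly,

$$\mathsf r(x)/\mathsf r(\hat B)\le e^{-\epsilon(\hat B-x)}\qquad(x\le\hat B-x_*).$$

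In particular, the off-diagonal entries of $\mathsf D$ are negligible, and $\|\mathsf D^{-1}\|\lesssim x_*$.

On the last stretch of length $x_*$, we may couple $z$ to the stationary process. For a real $2\times2$ matrix $\mathsf M$ of determinant one, the average of $|\mathsf Mv|^{-2}$ over unit vectors $v$ is one. With Eq. (11), this gives $\langle\mathsf r(x)^2/\mathsf r(\hat B)^2\rangle\lesssim\Lambda^C$ for the stationary process.

On the block, $\zeta_i^2+\zeta_i'^2=(1+z(\hat B)^2)\,\mathsf r(x)^2/\mathsf r(\hat B)^2$. Markov's inequality and reflection symmetry therefore give $\int(\zeta_i^2+\zeta_i'^2)\lesssim x_*^4$, except with tiny probability. In the original units, the norm of $G-G^{\rm cut}$ is $O(h^{-2}x_*^5)=O(h^{-9/4})$. ∎

### 5.3 The nonresonant response

On a block, define

$$D(x)=\sigma\sum_j\frac{\phi_j(x)^2}{\delta_j^2+w^2},\qquad\mathcal D=\sigma\int(D+D^2)\,dx.$$

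**Lemma 3.** *We have $\langle\mathcal D\rangle=o(1/n)$ and $\langle\mathcal D^2\rangle^{1/2}\lesssim\Lambda^C/n$.*

*Proof.* By Eq. (10), the near part of $D$ is at most $C\sigma\mu/w^2\lesssim h^{-1/2}\Lambda$. Lemma 1 on dyadic intervals shows that $\sigma$ times its integral has $L^2$ norm $O(\sigma/w)=O(h^{3/4})$. Its contribution to $\mathcal D$ is therefore tiny in $L^2$.

The remote part of $D$ is $O(\sigma\Lambda^4/\mu^3)=O(\Lambda^4)$. This proves the second assertion. It also proves the first when $\rho\ge h^{-1/2}$, since $\sigma B$ is then tiny.

If $\rho<h^{-1/2}$, Eq. (3) gives $\kappa^3\gtrsim\sigma\Lambda$. Then $\mathcal N(-\kappa^2/2)\lesssim h^{1+\epsilon}$. By interlacing, remote levels below $-\kappa^2/2$ contribute at most $C\sigma^2w_0^{-2}(Bh^{1+\epsilon}+1)$ to $\sigma\int\langle D\rangle$, which is tiny.

For levels above $-\kappa^2/2$, we have $\delta_j^{-2}\lesssim\mu^2/(\kappa^4\lambda_j)$. Their part of $D$ is $O(\sigma\mu/\kappa^4)=O(\Lambda^{-14/15})=o(1)$. ∎

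## 6. Scattering by one building block

### 6.1 Effective potential

Put $\tilde k_a^2=k_a^2+2k_a\Delta_a$. Then $\tilde k_a-k_a=O(h^2)$ and $(\tilde k_a-k_a-\Delta_a)L=O(h)$. Let $e_\alpha=e^{i\tilde k_\alpha x}/\sqrt{2\tilde k_a}$.

On a block, impose Dirichlet conditions on the closed channels and use leads of wavenumber $\tilde k_a$ for the open ones. Eliminating channel $c$ leaves the following Hermitian potential on $P\oplus Q$:

$$X=\mathrm{diag}_P(2k_a\Delta_a)+V-\sum_j\frac{v_jv_j^\dagger}{\delta_j},\qquad v_j=V_{\cdot c}\,\phi_j.$$

The free Green operator $G_0$ has kernel $ie^{i\tilde k_a|x-x'|}/(2\tilde k_a)$ in open channel $a$. Expand this function of $x-x'$ in a Fourier series on $[-B,B]$. Its coefficients satisfy

$$|\hat G_p|\lesssim\min\{1,(B|p^2-\tilde k_a^2|)^{-1}\},\qquad\sum_p|\hat G_p|\lesssim\Lambda.$$

Hence $G_0=\mathsf A\mathsf U\mathsf A^\dagger$ with $\|\mathsf U\|\le1$, where $\mathsf A$ is the following bounded map into $H^1$.

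- On $P$, its columns are the functions $|\hat G_p|^{1/2}e^{ipx}$. We add the waves $e_\alpha$ as extra columns, on which $\mathsf U=0$.
- On $Q$, it is the inclusion of the space with squared norm $\sum_q\int(|\psi_q'|^2+\kappa_q^2|\psi_q|^2)$, and $\mathsf U=1$.

From now on, $\|X\|$ means $\|\mathsf A^\dagger X\mathsf A\|$, and $[X]$ is the matrix $(e_\alpha,Xe_\beta)$. Then $\|XG_0Y\|\le\|X\|\|Y\|$ and $\|[X]\|\le\|X\|$. By the Hilbert–Schmidt bound, moment estimates for $X$ tested on bounded deterministic open-channel functions give the same estimates for its $PP$ and $QP$ norms, up to a factor $C\Lambda$.

If $\phi$ depends only on $V_{cc}$, then overwhelmingly

$$\|\mathsf A^\dagger V_{\cdot c}\phi\|^2\lesssim\sigma\Lambda^C\|\phi\|_{H^1}^2.\tag{12}$$

For the $Q$ part, this is Eq. (8). By (A), the $P$ part is conditionally Gaussian, with mean square $O(\sigma\Lambda\|\phi\|^2)$. A union bound using Eq. (10) makes Eq. (12) valid for all $\phi_j$ at once.

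Let $\eta_j$ have components $(e_\alpha,v_j)$. Given $V_{cc}$, it is Gaussian, with independent components for different channels. Component $(a,+)$ has mean squared modulus $\sigma_{ac}/(2\tilde k_a)$. For a near level, integration by parts gives $|\int\phi_j^2e^{2i\tilde k_ax}dx|\lesssim\|\phi_j'\|\lesssim\mu$. We conclude:

**(C)** For a near level, the conditional law of $\eta_j$ is within a tiny total variation distance of that of $\eta$. Their covariances differ by $\sigma$ times a tiny quantity.

The transition operator is $\mathcal T=X(1+G_0X)^{-1}$. The right amplitudes minus the left amplitudes equal $-iJ[\mathcal T]$ applied to the incoming ones. With $P_-=(1-J)/2$, the block transfer matrix is therefore $1+Z$, where

$$Z=-iJ[\mathcal T]\,(1-iP_-[\mathcal T])^{-1}.\tag{13}$$

We set $Z=\infty$ if an inverse does not exist. For small $\|X\|$,

$$Z=-iJ[X-XG_1X]+O(\|X\|^3),\qquad G_1=G_0-i\sum_ae_{a-}e_{a-}^\dagger.\tag{14}$$

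The open-channel kernel of $G_1$ is $-\mathbf 1_{x>x'}\sin\big(\tilde k_a(x-x')\big)/\tilde k_a$. It is bounded, continuous and zero on the diagonal.

**Proposition.** *Let $f$ be smooth and constant outside a compact set, with $f(0)=0$. Put $Y=-iJK^{\rm B}(1)$. Uniformly over the blocks,*

$$\langle f(Z)\rangle=\frac B2\langle f''(0)[Y,Y]\rangle+B\rho\Big\langle\mathrm{PV}\!\int f\Big(\frac{iJ\eta\eta^\dagger}\xi\Big)d\xi\Big\rangle+o(1/n).\tag{15}$$

*Moreover, $\|\mathcal T\|\le n_0^C$ except with probability $o(1/n)$.*

The rest of this section proves the Proposition.

### 6.2 Splitting the potential

Write

$$\frac1\delta=F(\delta)+\frac{\chi(\delta)}\delta,\qquad F(\delta)=\frac{\delta^5}{\delta^6+w^6}=\frac16\sum_{\zeta^6=-w^6}\frac1{\delta-\zeta},\qquad\chi(\delta)=\frac{w^6}{\delta^6+w^6}.$$

We also write $F$ for the operator $F(H-E)$. Call a level *resonant* if $|\delta_j|\le n_0\sigma$, and define

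$$X^{\rm res}=-\sum_{|\delta_j|\le n_0\sigma}\frac{v_jv_j^\dagger}{\delta_j},\qquad X^{\rm mid}=-\sum_{n_0\sigma<|\delta_j|\le w_0}\frac{\chi(\delta_j)}{\delta_j}v_jv_j^\dagger.$$

The regular part $X^{\rm reg}=X_0+\dots+X_4$ consists of

$$\begin{aligned}
X_0&=\mathrm{diag}_P\sum_q\sigma_{aq}/(2\kappa_q),\\
X_1&=V_{PP}+V_{PQ}+V_{QP},\\
X_2&=-V_{Pc}FV_{cP}+\mathrm{diag}_P(\sigma_{ac})\,F(x,x),\\
X_3&=-\mathrm{diag}_P(\sigma_{ac})\,\big(F(x,x)-\langle F(x,x)\rangle\big),\\
X_4&=-V_{Qc}FV_{cP}-V_{Pc}FV_{cQ}.
\end{aligned}$$

The difference $X-X^{\rm reg}-X^{\rm mid}-X^{\rm res}$ has tiny norm. It consists of four contributions.

1. The terms $V_{QQ}$ and $V_{Qc}FV_{cQ}$ are $O(\sqrt\sigma\Lambda+\sigma\Lambda^C/w)$, by Eq. (8).

2. The remote terms containing $\chi$ sum to $O(\sigma\Lambda^C(w/\mu^2)^6B/\mu)=O(h^{1/2}\Lambda^C)$, by Eqs. (10) and (12).

3. The resonant terms $F(\delta_j)v_jv_j^\dagger$ were counted twice. There are $O(\mu B)$ of them, each of norm $O(n_0^C(\sigma/w)^6)$.

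4. The deterministic potential $\sigma_{ac}(\bar G-\langle F(x,x)\rangle)$ has tiny $L^1$ norm.

To verify the last point, embed the block in a long circle. Cutting out the block changes each resolvent in $F$ by an operator of rank at most two and trace norm $O(1/w)$. On the circle, $\langle F(x,x)\rangle$ is constant and tends to $\int F(\delta)\rho(E+\delta)\,d\delta$. By Eq. (7) and the oddness of $\chi/\delta$, this differs from $\bar G$ by

$$O\big((1+\rho)w/w_0+(w/w_0)^6/h\big).$$

Both $\sigma/w$ and $\sigma B$ times this expression are tiny.

### 6.3 The regular part

We claim that

$$\langle\|X^{\rm reg}\|^4\rangle^{1/4}\lesssim\Lambda^Cn^{-1/2},\qquad\langle\|[X^{\rm reg}-X_1]\|^2\rangle=o(1/n),\tag{16}$$

$$\langle[X^{\rm reg}-X^{\rm reg}G_1X^{\rm reg}]\rangle=o(1/n).\tag{17}$$

Test each term on bounded deterministic open-channel functions. The term $X_0$ has size $O(1/n)$. The term $X_1$ is Gaussian with mean square $O(\sigma B)$, including its $Q$ component. Given $V_{cc}$, the term $X_2$ is a centered Gaussian quadratic form of variance $O(\sigma^2\mathrm{Tr}F^2)=O(\mathcal D)$.

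For $X_3$, note that the derivative of a resolvent kernel at $(x,x)$ with respect to $V_{cc}(u)$ is minus the square of the kernel at $(x,u)$. Hence

$$\int\Big|\frac{\delta F(x,x)}{\delta V_{cc}(u)}\Big|\,dx\lesssim\frac{D(u)}\sigma.\tag{18}$$

The Gaussian Poincaré inequalities bound the second and fourth moments of $X_3$ by $C\langle\mathcal D\rangle$ and $C\langle\mathcal D^2\rangle$.

For $X_4$, put $\psi=FV_{cP}f_1$ with $f_1$ bounded. Given $V_{cc}$, the value $\psi(x)$ is Gaussian with variance $O(D(x))$. By Eq. (8),

$$\|\mathsf A^\dagger V_{Qc}\psi\|^2\lesssim\sigma\sum_I\omega_I^2\|\psi\|_{H^1(I)}^2.$$

The derivative terms are tiny in $L^2$, because $\sigma^2\sum\lambda_jF(\delta_j)^2\lesssim h^2\Lambda\mathcal D+\sigma^2\Lambda^4B/\mu$. By Cauchy–Schwarz, the remaining terms have mean $O(\sqrt{\sigma B\langle\mathcal D\rangle})=o(1/n)$. Their $L^2$ norm is $O(\Lambda^C/n)$. No independence of $V_{Qc}$ from the other noises is used. Lemma 3 now gives Eq. (16).

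For Eq. (17), the first-order mean is $[X_0]$, and second-order terms containing $X_0$ are negligible.

Consider first intermediate propagation through $Q$. The term with two factors $X_1$ has mean $[X_0]+O(\sigma)$. Indeed, the diagonal Green function is $1/(2\kappa_q)$ up to boundary layers, and $\bar e_\alpha e_\beta$ oscillates for $\alpha\ne\beta$. This cancels the first-order mean. Terms containing $X_4$ are $o(1/n)$, by Cauchy–Schwarz and the preceding estimate.

For intermediate propagation through $P$, the pairs contribute as follows.

- The pair $(X_1,X_1)$ has zero mean, because $G_1$ vanishes on the diagonal.
- The pairs $(X_1,X_2)$ and $(X_3,X_2)$ have zero mean. Given $V_{cc}$, their factors lie in different Wiener chaoses.
- The pair $(X_2,X_2)$ has mean $O(\sigma^2\langle\mathrm{Tr}F^2\rangle)$, by Wick's formula.
- The pair $(X_1,X_3)$ has mean $O(\sigma\int\langle D\rangle)$, by Gaussian integration by parts and Eq. (18).
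- The pair $(X_3,X_3)$ has mean at most $C\sigma^2\iint|\mathrm{cov}(F(x,x),F(x',x'))|\lesssim\sigma\int\langle D^2\rangle$.

The last bound uses Eq. (18) and the Gaussian covariance identity, which writes a covariance as an average of inner products of gradients at correlated copies of the noise. All these means are $O(\langle\mathcal D\rangle)=o(1/n)$, proving Eq. (17).

Finally, by (B), the covariance of $[X_1]$ equals that of $K^{\rm B}(B)$ up to $o(1/n)$. The unpaired frequencies that occur are bounded away from zero, by compactness of $0\le\kappa\le\kappa_0$.

### 6.4 Intermediate levels

In regime II, there are no near levels and $\rho$ is negligible. The estimates on levels in this subsection and the next therefore concern regime I.

Let $\nu_y$ count the near levels with $|\delta_j|\le y\sigma$. By Eq. (12), $\|X^{\rm mid}\|\lesssim\Lambda^C\sum_y(\nu_y-\nu_{n_0})/y$, where $y$ runs over $O(\Lambda)$ dyadic values above $n_0$. Let $\mathcal E$ be the event that a resonant level exists. On $\mathcal E$, we have $(\nu_y-\nu_{n_0})^2\le\nu_y(\nu_y-1)$. Lemma 1 gives

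$$\mathbb P(\mathcal E)\lesssim\frac{n_0}n,\qquad\langle\|X^{\rm mid}\|^2\rangle\lesssim\frac{\Lambda^C}{nn_0},\qquad\langle\mathbf 1_{\mathcal E}\|X^{\rm mid}\|\rangle\lesssim\frac{\Lambda^C\sqrt{n_0}}{n^{3/2}}.\tag{19}$$

The mean of $[X^{\rm mid}]$ is tiny. By (C), it suffices to bound $\sigma\langle\sum\chi(\delta_j)/\delta_j\rangle$ over the intermediate levels. Lemma 1, integration by parts, oddness and Eq. (7) bound it by $C(w/w_0+\sigma h^{-2.1}\Lambda)$.

Put $X'=X-X^{\rm res}$, with corresponding $\mathcal T'$ and $Z'$. Expand $f(Z')$ to second order using Eq. (14). The remainder is $O(\min\{\|X'\|^2,\|X'\|^3\})$. Up to tiny terms, its mean is

$$O\big(\langle\|X^{\rm reg}\|^3\rangle+\langle\|X^{\rm mid}\|^2\rangle\big)=o(1/n).$$

Cross terms between $X^{\rm reg}$ and $X^{\rm mid}$ have mean $O(\Lambda^C/(n\sqrt{n_0}))$. Equations (16) and (17) therefore give

$$\langle f(Z')\rangle=\tfrac B2\langle f''(0)[Y,Y]\rangle+o(1/n).\tag{20}$$

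By Hölder's inequality and Eq. (19), we also have, for every fixed $C$,

$$n_0^C\langle\mathbf 1_{\mathcal E}\|X'\|\rangle=o(1/n).\tag{21}$$

Outside $\mathcal E$, we have $Z=Z'$. This gives the first term of Eq. (15).

### 6.5 Resonant levels

Two or more resonant levels contribute $O(n_0^2/n^2)$, by Lemma 1. Suppose there is exactly one, and write $(v_j,G_0v_j)=s_j+i\Gamma_j$. Then $\Gamma_j=|\eta_{j,+}|^2$ and $|s_j|\lesssim\sigma\Lambda^C$. The rank-one formula reads

$$\mathcal T=\mathcal T'-\frac{(1-\mathcal T'G_0)\,v_jv_j^\dagger\,(1-G_0\mathcal T')}{\delta_j-s_j-i\Gamma_j+(v_j,G_0\mathcal T'G_0v_j)}.$$

By (C), a resonant level with $\Gamma_j<\sigma/n_0^2$ occurs with probability $O(1/(nn_0))$. Using Eqs. (12) and (21), we obtain, outside an event of probability $o(1/n)$,

$$\mathcal T=-\frac{v_jv_j^\dagger}{\delta_j-s_j-i\Gamma_j}+O(n_0^C\|X'\|),\qquad n_0^C\|X'\|\le1.$$

Together with Eqs. (16) and (19) for nonresonant blocks, this proves the bound on $\|\mathcal T\|$.

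Inserted in Eq. (13), the leading term gives exactly $Z=iJ\eta_j\eta_j^\dagger/(\delta_j-s_j)$. Moreover, $f(Z)$ is Lipschitz in $[\mathcal T]$, since $(1-iP_-[\mathcal T])^{-1}=1+P_-Z$ is bounded wherever $f$ varies. Hence

$$\langle\mathbf 1_{\mathcal E}f(Z)\rangle=\Big\langle\sum_{|\delta_j|\le n_0\sigma}f\Big(\frac{iJ\eta_j\eta_j^\dagger}{\delta_j-s_j}\Big)\Big\rangle+o(1/n).\tag{22}$$

The shift $s_j$ need not be small compared with the width $\Gamma_j$. We remove it by averaging over the constant mode $V_0=B^{-1}\int V_{cc}\,dx$. This mode has a Gaussian density $p_0$ of standard deviation $\sqrt{\sigma/B}\gtrsim\sigma\sqrt n$.

Gaussian regression gives $V=V^\circ+V_0V_1$. Here $V^\circ$ is independent of $V_0$, and $V_1$ is a fixed bounded matrix with $(V_1)_{cc}=1$ and $(V_1)_{Pc}=0$. Therefore $\delta_j=\delta_j^\circ+V_0$, while $\phi_j$ and $\eta_j$ do not depend on $V_0$. Overwhelmingly, $|s_j-s_j^\circ|\lesssim\sigma\Lambda^CB^{-1/2}$, so $s_j^\circ$ can replace $s_j$ in Eq. (22).

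Only levels with $|\delta_j^\circ|\le\Lambda\sqrt{\sigma/B}\ll w_0$ matter. For these levels and $|\delta|\le n_0\sigma$,

$$p_0(\delta-\delta_j^\circ)=p_0(\delta_j^\circ)\big(1+O(\Lambda n_0/\sqrt n)\big).$$

Let $\mathfrak m$ be the mean of the measure that puts mass $p_0(\delta_j^\circ)$ at $(\eta_j,s_j^\circ)$ for each such level. Counting resonant levels with Lemma 1 shows that its total mass is $B\rho+o(1/(n\sigma))$. The right side of Eq. (22) becomes

$$\int\mathfrak m(d\eta,ds)\int_{-n_0\sigma}^{n_0\sigma}f\Big(\frac{iJ\eta\eta^\dagger}{\delta-s}\Big)d\delta+o(1/n).$$

For $|s|,\Gamma\lesssim\sigma\Lambda^C$, the inner integral differs from the principal value in Eq. (15) by $O(\sigma\Lambda^C/n_0)$. This follows by expanding $f$ at zero in the tails. Property (C) identifies the law of $\eta$ under $\mathfrak m$. This gives the second term of Eq. (15) and proves the Proposition. ∎

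## 7. Composition of the building blocks

### 7.1 The product of block matrices

It suffices to prove the Theorem along sequences on which $\kappa$, $\rho/(1+\rho)$ and $L/\ell_*$ converge. The matrices $Z_i$ of different blocks are independent. By the Proposition, $n\langle f(Z_i)\rangle$ converges, uniformly in $i$, to the generator at zero of a Lévy process $\mathcal Z$. This process is the limit of $u\mapsto-iJK(uL)$. Taking $f=1$ outside large balls also shows that $\mathbb P(Z_i=\infty)=o(1/n)$.

We use two standard results. First, convergence of the jump measures and of the truncated first and second moments implies convergence of the partial sums to $\mathcal Z$ in the Skorokhod topology [15, Ch. VII]. Second, suppose also that the sums of the absolute truncated means are bounded. Then the products $(1+Z_{\lfloor nu\rfloor})\cdots(1+Z_1)$ converge to the solution of $dM=d\mathcal Z\,M(u-)$ [16, Theorem 5.4]. Equation (15) supplies all these hypotheses. The solutions of Eq. (4) have the same limit.

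In particular, with probability tending to one, all partial products and their inverses have norm at most $n$. It remains to show that cutting the closed channels has a negligible effect.

### 7.2 Stability of the cut system

For the whole sample, take $\mathsf A$ on $P$ to be the direct sum of the block maps. On $Q$, use the energy space of the whole line. The free Green operator is then $\mathsf A(\mathsf U+\mathsf W)\mathsf A^\dagger$. The matrix $\mathsf W$ acts only on the columns $e_\alpha$ and describes propagation between different blocks. Its entries are $i$ in the direction of propagation and zero otherwise, so $\|\mathsf W\|\le n$.

Let $\Pi$ be the identity on the $P$ part. On the $Q$ part, let it project onto the sum of the block Dirichlet spaces. The cut potential is $\mathsf Y=\bigoplus_i\mathsf A_i^\dagger X_i\mathsf A_i$, extended by zero on the kernel of $\Pi$. With $\mathsf T=\mathsf Y(1+\mathsf U\mathsf Y)^{-1}$,

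$$1+(\mathsf U+\mathsf W)\mathsf Y=(1+\mathsf W\mathsf T)(1+\mathsf U\mathsf Y).$$

By the Proposition, $\mathsf T$ and $(1+\mathsf U\mathsf Y)^{-1}=1-\mathsf U\mathsf T$ have norms at most $n$, with probability tending to one.

Inverting $1+\mathsf W\mathsf T$ amounts to solving the multiple-scattering problem with a source $b_i$ added to the incoming amplitudes of each block. The amplitudes between blocks satisfy

$$a^{(i)}=(1+Z_i)\,a^{(i-1)}+Z_ib_i,\qquad a_+^{(0)}=a_-^{(n)}=0.$$

The full product has $\|(M_{--})^{-1}\|=\|t'\|\le1$. The bounds on the partial products therefore give

$$\|(1+(\mathsf U+\mathsf W)\mathsf Y)^{-1}\|\le n^C\tag{23}$$

with probability tending to one.

### 7.3 Removing the cuts

We show that the true effective potential differs from $\mathsf Y$ by a tiny amount. By Lemma 2 and Eq. (12), replacing $G$ by $G^{\rm cut}$ costs $O(n^C\sigma h^{-5/2})$, which is tiny. After this replacement, the compression by $\Pi$ is exactly $\mathsf Y$.

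For the remaining matrix elements, take a unit vector $\psi$ in the kernel of $\Pi$. It solves the free deep-channel equations inside each block, so it decays exponentially away from the cuts. Equation (8) gives

$$|(\psi,Vu)|\lesssim\sqrt{n\sigma}\,\Lambda\sup_I\|u\|_{H^1(I)}.\tag{24}$$

Let $f_1$ be the image under $\mathsf A$ of a unit vector. The bounds on $\hat G_p$ give $\sup_I\|f_1\|_{H^1(I)}\lesssim\Lambda$, so the direct term $(\psi,Vf_1)$ is tiny.

The other term has $u=G^{\rm cut}V_{c\cdot}f_1$. Summing over the levels of all blocks,

$$\|u\|_\mu^2\lesssim\sum_j\frac{\lambda_j}{\delta_j^2}\,|(v_j,f_1)|^2.$$

By Lemma 1, with probability tending to one, no level has $|\delta_j|<\sigma/n$. Lemma 1 for the remaining near levels and Eq. (10) for the remote ones then give

$$\Theta:=\sigma\sum_j\lambda_j/\delta_j^2\le n^C/h$$

with probability tending to one.

The $P$ part of $f_1$ contributes at most $\sum_j\lambda_j\delta_j^{-2}\|\mathsf A^\dagger V_{Pc}\phi_j\|^2$, whose conditional mean is $O(\Lambda\Theta)$. For the $Q$ part, Eq. (8) gives $\sum_j|(v_j,f_{1,Q})|^2/(1+\lambda_j)\lesssim\sigma\Lambda^2$. That part therefore contributes $O(\Lambda^C(\Theta+\sigma))$.

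Thus $\|u\|_\mu^2\le n^C/h$, uniformly in $f_1$, with probability tending to one. Since $\sup_I\|u\|_{H^1(I)}\lesssim\mu^{-1/2}\|u\|_\mu$, Eq. (24) gives $O(n^Ch^{1/2})$, which is tiny.

By Eq. (23) and the resolvent identity, the scattering matrices of the true and cut systems differ by a tiny amount, with probability tending to one.

Finally, restore the lead wavenumbers $k_a$. This inserts two interfaces with transfer matrices $1+O(h^2)$, apart from phases. At $x=L$, the phases are $e^{\pm i(\tilde k_a-k_a)L}=e^{\pm i\Delta_aL}+O(h)$. They produce the two factors $\Phi$ and complete the proof of the Theorem. ∎

## 8. Conclusions

At weak disorder, the deep closed channels contribute only deterministic phases, however many are retained. The first closed channel does the same precisely when its density of states $\rho$ tends to zero. The change occurs at $\kappa^3\simeq\frac18\sigma\ln(1/\sigma)$, where that density of states is already far into its exponential tail. Closer to the cutoff, localized levels of the closed channel act as rare strong scatterers. Gaussian disorder then produces a jump process for the transfer matrix, and the conductance variance of a short sample grows linearly with its length.

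The Theorem concerns white-noise disorder, a fixed number of open channels, and lengths that are bounded multiples of the actual mean free path. It gives no convergence rate, and our estimates in the transition region gain only inverse powers of $\ln(1/\sigma)$. The small oscillations of $\langle r\rangle$ seen in Refs. [3,4] vanish in this limit and are not resolved here.
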